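\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\FF{{\mathbb F}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\EE{{\mathbb E}}
\newcommand\cA{{\mathcal A}}
\newcommand\wt{{\rm wt}}

\title{Counting De Bruijn sequences by linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The linear complexity of a binary De~Bruijn sequence of order $n$ lies
between $2^{n-1}+n$ and $2^n-1$. The problem of finding its
distribution goes back to Chan, Games, and Key in 1982. We prove that
the proportion of sequences with complexity $2^n-j$ is asymptotic to
$2^{-j}$, uniformly for $1\le j\le 2^n/n^{O(1)}$. The same law holds,
over a shorter range, among the sequences at a prescribed distance
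from a linear recursion.

The proof treats a De~Bruijn sequence as a random perturbation of a
linear recursion and bounds the Fourier coefficients of the resulting
measure.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A binary sequence of period $2^n$ is a De~Bruijn sequence of order $n$
if its $2^n$ windows of length $n$ are all different. Up to shift there
are $2^{2^{n-1}-n}$ of them. The \emph{linear complexity} of a periodic
sequence is the order of the shortest linear recursion over $\FF_2$
that it satisfies. This is a standard measure of predictability in
cryptography. For background see the surveys \cite{fredricksen,etzion}.

Let $\gamma(L,n)$ be the number of De~Bruijn sequences of order $n$
with linear complexity $L$. In 1982 Chan, Games, and Key \cite{CGK}
showed that $\gamma(L,n)=0$ unless $2^{n-1}+n\le L\le 2^n-1$, and they
tabulated $\gamma$ for $n\le6$. For example, the complexities $12$,
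$14$, and $15$ occur for $4$, $4$, and $8$ of the sixteen sequences of
order $4$. Among the $2^{26}$ sequences of order $6$,
$$\gamma(63,6)=33731200,\qquad \gamma(62,6)=16692832,\qquad
\gamma(61,6)=8342176.$$
The tables suggest that about half of the sequences have the largest
complexity, about a quarter have the next largest, and so on.

Later work on this distribution has concerned existence and
divisibility. Etzion and Lempel \cite{ELmin} showed that the lower
bound is attained, and Games \cite{games} showed that
$\gamma(2^{n-1}+n+1,n)=0$. Etzion \cite{etzion} found an attained value
in every subinterval of length $2^{\lfloor\log_2n\rfloor+1}$.
Congruences modulo small powers of $2$ are proved in \cite{ELdist} and,
most recently, by Chang and Wang \cite{CW}. As far as we know, no
asymptotic formula for $\gamma(2^n-j,n)$ was known for any $j\ge1$. We
prove that the pattern in the tables holds for all large $n$.

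\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n$
be sufficiently large and $J=2^n/n^C$. Then for $1\le j\le J$,
$$\gamma(2^n-j,n)=2^{2^{n-1}-n-j}\left(1+O(e^{-J/j})\right),$$
with an absolute implied constant.
\end{theorem}

The second result needs some notation. Call
$g\colon\FF_2^{n-1}\to\FF_2$ a \emph{De~Bruijn function} if the
recursion $x_n=x_0+g(x_1,\dots,x_{n-1})$ generates a De~Bruijn
sequence. Each De~Bruijn sequence comes from exactly one such $g$. For
a linear function $\ell=\sum\ell_ix_i$, let $S(\ell;r)$ be the set of
De~Bruijn functions whose truth tables differ from that of $\ell$ in
$r$ places. Let $\tau$ be the number of nonzero terms of
$x^n+\sum\ell_ix^i+1$. Coppersmith, Rhoades, and VanderKam \cite{CRV}
determined $|S(\ell;r)|$. We refine their count by linear complexity.

\begin{theorem}\label{thm:shell}
Let $n$ be sufficiently large, let $\ell$ be linear, and suppose
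$S(\ell;r)\ne\emptyset$. Put $q=\min(r,2^{n-1}-r)/2^{n-1}$ and
$$J=\Bigl(\frac q{1-q}\Bigr)^{\tau}(1-q)^{-n}\,n^{-C}.$$
For $1\le j\le J$, the proportion of $S(\ell;r)$ generating a sequence
of linear complexity $2^n-j$ is $2^{-j}(1+O(e^{-J/j}))$.
\end{theorem}

Deleting a zero from the longest run of zeros gives a \emph{modified}
De~Bruijn sequence, of period $2^n-1$. Mayhew and Golomb \cite{MG}
tabulated the complexities of these for $n\le 6$; see \cite{MWPE} for
later work. Here the answer depends on the divisors of $n$. Let $I_d$
be the number of irreducible polynomials of degree $d$ over $\FF_2$.

\begin{theorem}\label{thm:modified}
The proportion of modified De~Bruijn sequences of order $n$ with the
largest possible linear complexity, $2^n-2$, is
$$\prod_{d\mid n,\ d>1}(1-2^{-d})^{I_d}+O(2^{-n}).$$
\end{theorem}

\begin{remark}
By Theorem \ref{thm:main}, the proportion of De~Bruijn sequences with
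maximal complexity is $\frac12+O(\exp(-2^n/n^C))$, and the mean
complexity is $2^n-2+o(1)$. We do not determine the sign of the error,
so we do not decide whether that proportion is always at least
$\frac12$.
\end{remark}

\begin{remark}
Since $\gamma(2^n-j,n)=0$ for $j>2^{n-1}-n$, the range in Theorem
\ref{thm:main} is best possible up to a power of $n$. The theorem
accounts for all but a proportion $O(2^{-J})$ of the sequences. It does
not say which complexities occur among the rest.
\end{remark}

\begin{remark}
In Theorem \ref{thm:shell}, $J$ is exponentially large for every $\ell$
once $q\ge0.39$. For $\ell=0$ the sets $S(\ell;r)$ are the classical
weight classes \cite{fredricksen} and $\tau=2$, so $J\to\infty$ once
$q$ exceeds a constant multiple of $(\log n)/n$. Some condition on $r$
is needed, because $|S(\ell;1)|=1$ for a primitive recursion.
\end{remark}

\begin{remark}
The product in Theorem \ref{thm:modified} tends to $1$ along the primes
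and to $0$ along the factorials. For $n=4$ it predicts $9.9$ of the
sixteen sequences, and the true number is $10$ \cite{MWPE}.
\end{remark}

All three theorems follow from one bound on Fourier coefficients,
Theorem \ref{thm:fourier}. Its setting comes from \cite{CRV}:
perturbations of $\ell$ are governed by a weighted De~Bruijn matrix,
which sends each character to a multiple of the next one under Galois
stepping. In Section \ref{sec:perturb} this gives both the probability
that a random perturbation is De~Bruijn and the rate at which a
perturbed register forgets its state. Section \ref{sec:self} uses that
rate to show that a small part of the sequence rarely meets itself.
Section \ref{sec:reroute} obtains cancellation by rerouting that part
where it does meet itself, and Section \ref{sec:choose} chooses the
part. The theorems are deduced in Section \ref{sec:proofs}. Two other
devices are borrowed. Rerouting is the classical cross-join operation
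(see \cite{HK}), and revealing a random truth table as the register
runs was used by Arratia, Canfield, and Hales \cite{ACH} to study cycle
lengths.

\section{Random Perturbations of a Linear Recursion}\label{sec:perturb}

Throughout, $n$ is large, $N=2^n$, and $X\preceq Y$ means that
$X\le n^cY$ for an absolute constant $c$. Fix a linear function $\ell$
and a number $p$ with $q=\min(p,1-p)\ge1/n$. Put
$$\pi(0)=1-p,\qquad\pi(1)=p,\qquad\rho=(1-q)^n,\qquad
\kappa=\Bigl(\frac q{1-q}\Bigr)^\tau.$$
Note that $N\rho\ge1$ and $\kappa\le1$, with equality when $p=1/2$.

We use the De~Bruijn graph whose vertices are the $(n-1)$-bit words and
whose edges are the $n$-bit words. A \emph{step} from the edge
$x_0\ldots x_{n-1}$ to the edge $x_1\ldots x_n$ \emph{passes} the
vertex $v=x_1\ldots x_{n-1}$ and has \emph{noise}
$\xi=x_n+x_0+\ell(v)$. A function $g$ prescribes the noise
$(g+\ell)(v)$ at each $v$, and so pairs the two edges entering $v$ with
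the two leaving it.

Let $g$ be random, the noises at the vertices being independent with
law $\pi$. Let $\mu$ be the restriction of this distribution to the
De~Bruijn functions. We do not renormalize, so $\mu$ has a total mass
$Z(p)<1$. This mass is given by the following result, which is proved
with a weighted Matrix Tree Theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CRV}}]\label{thm:CRV}
We have
$$\sum_r|S(\ell;r)|\,y^r=\frac1N\prod_{\bf c}
\left((1+y)^{d({\bf c})}-(1-y)^{d({\bf c})}\right),$$
where ${\bf c}$ runs over the nonzero cycles of the recursion
$x_n=x_0+\ell$, and $d({\bf c})$ is the number of ones in a least
period of ${\bf c}$.
\end{theorem}

\begin{lemma}\label{lem:mass}
We have $Z(p)\ge\exp(-n^2N\rho)$. If $p=2r/N$, $\rho\le n^{-5}$, and
$S(\ell;r)\neq\emptyset$, then $\mu(S(\ell;r))\ge\exp(-n^3N\rho)$.
\end{lemma}

\begin{proof}
Since $\sum d({\bf c})=N/2$, taking $y=p/(1-p)$ gives
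$$Z(p)=\frac1N\prod_{\bf c}\left(1-(1-2p)^{d({\bf c})}\right).$$
Let $\lambda=1-2q$. Each factor is at least
$1-\lambda^{d({\bf c})}\ge\exp(-n\lambda^{d({\bf c})}/2)$. Represent
${\bf c}$ by one period if that is shorter than $n$, and by $n$
consecutive bits otherwise. This word determines ${\bf c}$ and has at
most $d({\bf c})$ ones. Hence
$\sum\lambda^{d({\bf c})}\le\sum_{k=1}^n(1+\lambda)^k\le nN\rho$, and
the first claim follows.

For the second, note that $q\ge2/n$, so the first claim gives
$Z(p')\ge\exp(-8n^2N\rho)$ whenever $|p'-p|\le1/n$. Let
$M_k(p')=|S(\ell;k)|\,p'^k(1-p')^{N/2-k}$. Its maximum over $k$ is at
least $Z(p')/N>e^{-N/n^2}$. By Hoeffding's inequality, the maximum is
attained only at $k<r$ when $p'=p-1/n$, and only at $k>r$ when
$p'=p+1/n$. The polynomial in Theorem \ref{thm:CRV} is a power of $y$
times a polynomial in $y^2$ with negative real roots, so its nonzero
coefficients form a log-concave sequence. Therefore $k=r$ is a
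maximizer for some intermediate $p'$. Since $M_r$ is largest at $2r/N$,
we get $M_r(p)\ge M_r(p')\ge Z(p')/N$.
\end{proof}

Let $W$ be the $N\times N$ matrix, indexed by edges, that gives weight
$\pi(\xi)$ to a step with noise $\xi$. It is doubly stochastic, and up
to a scalar it is the weighted adjacency matrix of \cite{CRV}. Put
$B=n^3$.

\begin{lemma}\label{lem:mix}
Every entry of $W^B$ is at most $2/N$.
\end{lemma}

\begin{proof}
Let $X_\alpha(x)=(-1)^{\alpha\cdot x}$. As in \cite{CRV}, substituting
$x_n=x_0+\ell+\xi$ gives
$$WX_\alpha=(1-2p)^{\alpha_{n-1}}X_\beta,\qquad
\beta_0=\alpha_{n-1},\quad\beta_i=\alpha_{i-1}+\ell_i\alpha_{n-1}.$$
The map $\alpha\mapsto\beta$ is invertible, and it is a plain shift
when $\alpha_{n-1}=0$. So along a nonzero orbit the last coordinate is
$1$ at least once in every $n$ steps. By Fourier inversion each entry
of $W^B$ is at most $1/N+(1-2q)^{n^2}\le1/N+e^{-2n}$.
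\end{proof}

For a De~Bruijn function $g$, let $s=(s_t)_{t\in\ZZ_N}$ be its
sequence, and write
$$e_t=s_{t-n+1}\ldots s_t,\qquad v_t=s_{t-n+1}\ldots s_{t-1}.$$
We fix the shift by requiring $e_0=0\ldots0$. \emph{Step $t$} goes from
$e_{t-1}$ to $e_t$ and passes $v_t$. For $\theta\in\FF_2^N$ and a
complex number $\zeta$ with $|\zeta|=1$, define
$$\Sigma(\theta,\zeta)=\sum_g\mu(g)\,\zeta^{\wt(g+\ell)}
(-1)^{\theta\cdot s},$$
where $\wt$ counts ones. The next three sections prove the following.

\begin{theorem}\label{thm:fourier}
There is an absolute constant $C_0$ such that, if
$w=\min(\wt(\theta),N-\wt(\theta))$ satisfies
$\kappa w\ge n^{C_0}N\rho$, then
$$|\Sigma(\theta,\zeta)|\le\exp(-\kappa w/n^{C_0}).$$
\end{theorem}

\section{Self-Intersections}\label{sec:self}

A De~Bruijn sequence passes each vertex twice. Let $t^*\ne t$ be the
step with $v_{t^*}=v_t$, and call $\{t,t^*\}$ a \emph{chord}. An
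\emph{arc} is a set of consecutive steps. Given a union $R$ of disjoint
arcs, a step $t\in R$ is \emph{single} if $t^*\notin R$.

A \emph{traversal} of $R$ lists its arcs in some order and runs through
all of them forward or all of them backward. A step $t$ is
\emph{$h$-fresh} if the $h$ steps traversed just before it lie in the
same arc as $t$, pass distinct vertices, and include $B$ consecutive
single steps.

\begin{lemma}\label{lem:hit}
Fix a traversal of at most $b$ arcs, and steps $t_1,\dots,t_k$ in them
that are pairwise more than $h$ apart. Let $A_i$ be a set of at most
$z$ vertices, determined by the vertices passed in the traversal before
the $h$ steps leading to $t_i$. Then
$$\mu(t_i\text{ is $h$-fresh and }v_{t_i}\in A_i\text{ for all }i)
\le N^b(4hz/N)^k.$$
\end{lemma}

\begin{proof}
Guess the initial edge of each arc uniformly at random, and follow the
random function $g$, revealing its values as they are needed. Whatever
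$g$ is, all the guesses are right with probability at least $N^{-b}$.
So it suffices to bound the probability in this process by
$(4hz/N)^k$.

Condition on the history before the $h$ steps leading to $t_i$. Let $M$
be the doubly stochastic matrix that follows $g$ at the revealed
vertices and agrees with $W$ elsewhere. The probability of a walk
through distinct vertices is the product of its entries of $M$, and at
single steps these are entries of $W$. Hence the probability that $t_i$
is $h$-fresh and begins at a given edge is at most an entry of
$\sum_{j=0}^{h-B}M^jW^BM^{h-B-j}$. By Lemma \ref{lem:mix} this is at
most $2h/N$. Two edges lead to each vertex, so the $i$th event has
conditional probability at most $4hz/N$. For a backward traversal,
transpose the matrices.
\end{proof}

To apply this we must know that nearly all steps are fresh. Let $H$ be
the power of $2$ with $n^9\le H<2n^9$. For any $g$ and any vertex $u$,
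let $u_i$ and $u_i'$, for $|i|\le5H$, be the vertices along the two
trajectories of $g$ through $u=u_0=u'_0$. For $0<|i|<n$ we always have
$u_i\ne u'_i$. Call $u$ \emph{tangled} if two entries of this list,
other than a pair $u_i,u_i'$ with $|i|<n$, are within Hamming distance
$2$. A step or chord is tangled if its vertex is.

\begin{lemma}\label{lem:tangle}
Let $m\ge N\rho$ be an integer. Outside a set of measure $N^{-m}$, the
number of tangled steps is $\preceq m$.
\end{lemma}

\begin{proof}
Choose $u$, and which trajectory is primed, uniformly at random.
Compare with the model in which every step of the two trajectories has
independent noise, except that the two steps at $u$ share theirs. An
untangled outcome repeats no vertex but $u$, so it is equally likely in
both models. We may therefore bound the probability of a tangle in the
second model.

Consider two entries with indices $i\le j$. If $0\le i<j$, reveal the
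bits of both trajectories from left to right, starting with $u$. Each
bit takes a prescribed value with probability at most $1-q$, given all
bits in earlier positions, and each bit of the second entry is compared
with a bit in an earlier position. So a prescribed difference of the
two entries has probability at most $(1-q)^{n-1}\le2\rho$. The same
bound holds if $i=j\ge n$, since the compared bits are then
conditionally independent. The case $i\le j\le0$ follows by reversal.
If $i<0<j$, the two relevant half-trajectories form one run of the
register from a uniform edge with independent noises, each of law $\pi$
or its complement, and the same argument applies. Thus the expected
number $E$ of tangled vertices is $\preceq N\rho$.

A tangle at $u$ is witnessed by the values of $g$ on its list, and
disjoint witnesses are independent. So $k$ tangles with disjoint
witnesses occur with probability at most $E^k/k!$. This is at most
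$N^{-m}$ for $k=\lceil2eE\rceil+nm$. Each witness meets $O(H^2)$
others, which proves the lemma.
\end{proof}

Cut $\ZZ_N$ into arcs of length $H$, called \emph{tiles}. A tile
contained in $R$ is \emph{crowded} if it has no $B$ consecutive single
steps. A step $t\in R$ is \emph{clear} if it is untangled and every
step within distance $2H$ lies in the arc of $t$ and in no crowded
tile. A clear step is $2H$-fresh in every traversal, because $2H$
consecutive steps contain a tile.

\begin{proposition}\label{prop:clear}
Let $m\ge N\rho$ be an integer. Outside a set of measure $5N^{-m}$ the
following holds. For every union $R$ of at most $m$ disjoint arcs with
$|R|\le N/H^2$, the number of steps of $R$ that are not clear is
$\preceq m$.
\end{proposition}

\begin{proof}
We first show that, outside a set of measure $2N^{-m}$,
\begin{equation}\label{eq:sparse}
\text{any $k$ tiles contain fewer than $128nBk$ untangled chords}
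\end{equation}
whenever $8Bm\le k\le2N/H^3$.

Suppose some $k$ tiles violate this. Keep each one independently with
probability $\eta=1/(8B)$, and let $Y$ be the number kept. Let $R'$ be
the union of the kept tiles and the tiles just before them. Call an
untangled chord $\{t,t^*\}$ \emph{exposed} if its two tiles are kept
and the $B$ steps before each end are single in $R'$. The partners of
these $2B$ steps are more than $5H$ from $t$ and $t^*$. Given that the
two tiles are kept, each partner therefore lies in $R'$ with
probability at most $2\eta$. So the chord is exposed with probability
at least $\eta^2/2$, and the expected number of exposed chords is at
least $8n\eta k=4n\,\EE(Y+\eta k)$.

Hence for some outcome there are at least $4nk'$ exposed chords, where
$k'=Y+\lfloor\eta k\rfloor$. Here $m\le k'\le4N/H^3$, and $R'$ has at
most $k'$ maximal arcs and $2Hk'$ steps. Traverse these arcs forward.
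The later ends of the exposed chords are $B$-fresh and pairwise more
than $B$ apart, and each passes a vertex that was passed earlier. Apply
Lemma \ref{lem:hit} and sum over $R'$ and these ends. For a given $k'$
the measure is at most
$$N^{2k'}\binom{2Hk'}{4nk'}N^{k'}\Bigl(\frac{8BHk'}N\Bigr)^{4nk'}
\le N^{3k'}\Bigl(\frac{32B}H\Bigr)^{4nk'}\le N^{-k'}.$$
Summing over $k'\ge m$ proves \eqref{eq:sparse}.

Now assume \eqref{eq:sparse} and the conclusion of Lemma
\ref{lem:tangle}. It suffices to bound the number $b$ of crowded tiles.
Suppose $b$ is at least $8Bm$ and at least the number of tangled steps.
Each crowded tile has at least $\lfloor H/B\rfloor$ steps that are not
single. So at least $bH/(3B)$ untangled chords inside $R$ have an end
in a crowded tile. Let $k$ be the number of tiles that are crowded or
contain an end of such a chord. Then
$b\le k\le|R|/H+2m\le2N/H^3$, and \eqref{eq:sparse} gives
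$k\ge bn^2/384$.

Discard the at most $14b$ tiles within three tiles of a crowded tile or
an end of an arc. Of the remaining tiles keep those in the most popular
residue class modulo $4$. This yields $7nb$ clear steps, pairwise more
than $2H$ apart, whose partners lie in crowded tiles. Traverse the
crowded tiles first and then the rest of $R$, using at most $m+2b$
arcs. Apply Lemma \ref{lem:hit} with $z=bH$, and sum over the arcs, the
crowded tiles, and the steps. For a given $b$ the measure is at most
$$N^{2m}N^b\binom{N/H^2}{7nb}N^{m+2b}\Bigl(\frac{8H^2b}N\Bigr)^{7nb}
\le N^{6b}\,2^{-7nb}=N^{-b}.$$
Summing over $b\ge m$ completes the proof.
\end{proof}

\section{Rerouting and Cancellation}\label{sec:reroute}

Fix a set $R\subseteq\ZZ_N\setminus\{0\}$ with at most $m$ maximal
arcs. Fix also an integer \emph{offset} $a(u)\in[n,2n)$ for each vertex
$u$.

A \emph{configuration} on $R$ assigns a walk $e_x,e_{x+1},\dots,e_y$ to
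each maximal arc $\{x+1,\dots,y\}$, in such a way that no edge is used
twice. Every De~Bruijn sequence restricts to a configuration. A vertex
is \emph{single} or \emph{double} if it is passed by one or two steps
of the configuration.

A double vertex $u$ is \emph{isolated} if each of the two steps $t$
passing it is followed, in the same arc, by $3n$ steps passing single
vertices. These two stretches are the \emph{branches} of $u$. Different
branches are disjoint. On each branch the bit $s_{t+a(u)}$ is a
\emph{site}, and its \emph{label} is $\theta_{t+a(u)}$. Complementing a
site would replace $n-1$ vertices of the branch by other vertices,
which we call \emph{shadows}.

List, with multiplicity, the vertices passed by all steps and the
shadows of all sites. An isolated vertex is \emph{clean} if its
$2(n-1)$ shadows, and the vertices they would replace, each occur only
once in the list. A clean vertex is \emph{useful} if its two labels
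differ.

\begin{proposition}\label{prop:cancel}
For every $k>0$,
$$|\Sigma(\theta,\zeta)|\le
\mu(\text{fewer than $k$ vertices are useful})+N^me^{-q\kappa k/2}.$$
\end{proposition}

\begin{proof}
We may assume $R\ne\emptyset$. For a configuration $\sigma$, let
$P_1(\sigma)$ and $P_2(\sigma)$ be the products of $\pi(\xi)$ over its
single and its double vertices. Their product is the probability that
$g$ agrees with $\sigma$. For given first edges these events are
disjoint, so
\begin{equation}\label{eq:total}
\sum_\sigma P_1(\sigma)P_2(\sigma)\le N^m.
\end{equation}
The same bound holds for configurations on the complement of $R$.

Write $\sigma\sim\sigma'$ if the two use the same set of edges and
corresponding walks have the same first and last edges. They then have
the same single vertices, with the same noises, and the same double
vertices. They also have the same branches, sites, and clean vertices.
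The labels may differ, since a branch may be reached at another time.

A \emph{completion} of an equivalence class $K$ is a configuration on
the complement of $R$, with $e_0=0\ldots0$, that joins with
$\sigma\in K$ to form a De~Bruijn sequence. This condition does not
depend on $\sigma$. A completion has the same single vertices and
noises there as $K$, and its double vertices are those that $K$ does
not pass. Let $\omega(K)$ be the sum of $P_2$ over the completions of
$K$. Given $K$, a completion is determined by the noises at its double
vertices, so $\omega(K)\le1$. A completion determines $K$, so
$\sum_K\omega(K)P_1(K)\le N^m$.

Call $\sigma$ \emph{good} if it has at least $k$ useful vertices. Let
$\chi(\sigma)=\prod_{t\in R}(-1)^{\theta_ts_t}$, let $\psi(\sigma)$ be
the product of $\zeta^\xi$ over the double vertices, and put
$$Y(K)=\sum_{\sigma\in K\text{ good}}P_2(\sigma)\psi(\sigma)\chi(\sigma).$$
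The sequences with good restriction contribute at most
$\sum_K\omega(K)P_1(K)|Y(K)|$ to $|\Sigma|$. By the Cauchy--Schwarz
inequality this is at most $(N^mQ)^{1/2}$, where
$$Q=\sum_KP_1(K)|Y(K)|^2=\sum_{\substack{\sigma\sim\sigma'\\
\text{both good}}}P_1(\sigma)P_2(\sigma)P_2(\sigma')\,
\psi(\sigma)\overline{\psi(\sigma')}\,\chi(\sigma)\chi(\sigma').$$

Complement a site of a clean vertex in both $\sigma$ and $\sigma'$. By
cleanness the result is again a pair of equivalent configurations. The
operation exchanges $n-1$ vertices with their shadows, so the list
above is unchanged. Hence it preserves the double and clean vertices,
the labels, goodness, $P_2$, and $\psi$. It changes the noise at $\tau$
steps of the branch, so it multiplies $P_1$ by a factor between
$\kappa$ and $1/\kappa$ that depends only on that branch. It changes
the sign of $\chi(\sigma)\chi(\sigma')$ exactly when the site has
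different labels in $\sigma$ and $\sigma'$.

Let $D(\sigma,\sigma')$ be the number of sites of clean vertices whose
labels differ in this way. The sum over an orbit of these operations
factors over the sites. Each site counted by $D$ contributes a
difference of two weights, which is at most $1-\kappa$ times their sum
in absolute value. Therefore
$$Q\le\sum_{\sigma\text{ good}}P_1(\sigma)P_2(\sigma)
\sum_{\sigma'\sim\sigma}P_2(\sigma')(1-\kappa)^{D(\sigma,\sigma')}.$$

Fix a good $\sigma$ and build $\sigma'$ one step at a time. The only
choices occur at the first arrival at each double vertex, where the two
exits have weights $\pi(0)$ and $\pi(1)$. Suppose step $t$ is the first
arrival at a vertex $u$ that is useful for $\sigma$. Whichever branch
is taken, its site receives the label $\theta_{t+a(u)}$. The two labels
in $\sigma$ differ, so one of the two choices incurs a factor
$1-\kappa$. The two weights then sum to at most $1-q\kappa$. Every
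$\sigma'$ passes all these vertices, so the inner sum is at most
$(1-q\kappa)^k$. By \eqref{eq:total}, $Q\le N^me^{-q\kappa k}$.
\end{proof}

\section{Choosing the Arcs}\label{sec:choose}

We need a set $R$ with many more useful vertices than arcs. Since $s$
has even weight, complementing $\theta$ does not change $\Sigma$. So
assume $w=\wt(\theta)\le N/2$. Let $T$ be the set of steps $t$ such
that $\theta_{t+a}=1$ for some $a\in[n,2n)$. Then $|T|\le nw$.

\begin{lemma}\label{lem:expand}
For every De~Bruijn sequence, at least $w/n$ steps $t\in T$ satisfy
$\theta_{t+a}=1$ and $\theta_{t^*+a}=0$ for some $a\in[n,2n)$.
\end{lemma}

\begin{proof}
Let $t_0,t_1,\dots,t_n$ be the doubly stochastic walk in which $t_i$ is
$t_{i-1}+1$ or $(t_{i-1}+1)^*$, with equal probability. Each move
appends a uniform bit to the current edge, so $t_n$ is uniform. If
$\theta_{t_0+2n}=1$, then with probability at least $1/2$ the bit
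$\theta_{t_i+2n-i}$ drops from $1$ to $0$ at some move $i$. At that
move $t_i=t^*$, where $t=t_{i-1}+1$, and $(t,a)=(t,2n-i)$ is a pair as
in the statement. Summed over all $t_0$, the probability of making this
move at time $i$ is $1/2$. There are $w$ values of $t_0$ with
$\theta_{t_0+2n}=1$, so there are at least $w$ such pairs.
\end{proof}

\begin{proposition}\label{prop:choose}
There are absolute constants $c_1,c_2$ with the following property. Let
$\delta=n^{-c_1}$, and let $m$ be an integer with
$nN\rho\le m\le w/n^{c_2}$. Then $R$, with at most $m$ maximal arcs,
and the offsets can be chosen so that
$$\mu\left(\text{fewer than $\delta^2w/(8n^2)$ vertices are useful}\right)
\le15\exp(-\delta^5m/n^7).$$
\end{proposition}

\begin{proof}
We take $c_1$ large, and then $c_2$ large in terms of $c_1$. The
constants implied by $\preceq$ depend on neither. Partition
$\ZZ_N\setminus\{0\}$ into at most $m$ arcs, called \emph{cells}, each
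with at most $3N/m$ steps and at most $3nw/m$ elements of $T$. Put each
cell in $R$ with probability $\delta$ and choose each offset uniformly,
all independently. We bound the average of the measure in three stages.

\smallskip\noindent\emph{The partners of $T$ are spread out.}
Call a cell \emph{heavy} if it contains $t^*$ for more than
$\Lambda=3nw/(\delta m)$ steps $t\in T$. There are at most $\delta m/3$
heavy cells, so their union $U$ satisfies $|U|\le\delta N$ and
$|U\cap T|\le\delta nw$. We claim that, outside a set of measure
$6N^{-m}$, at most $w/(3n)$ steps $t\in T$ have $t^*\in U$.

Otherwise at least $w/(4n)$ such steps lie outside $U$. Cut $\ZZ_N$
into $2H^2$ equal arcs, and let $I$ be one containing the most of them.
Traverse the heavy cells first and then the components of
$I\setminus U$. These are at most $m$ arcs, of total length at most
$N/H^2$. Outside the exceptional set of Proposition \ref{prop:clear},
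we can select $k=\lceil w/(100nH^3)\rceil$ of these steps that are
clear and pairwise more than $2H$ apart. Apply Lemma \ref{lem:hit} with
$z=\delta N$, and sum over $U$, $I$, and the steps. The measure is at
most
$$2^m\cdot2H^2\binom{nw}kN^m(8H\delta)^k\le N^{2m}2^{-k}\le N^{-m},$$
which proves the claim.

\smallskip\noindent\emph{Many chords in $R$ have different labels.}
Fix a sequence satisfying the claim. Call a step $t$ from Lemma
\ref{lem:expand} a \emph{candidate} if $t,t^*\ne0$ and $t^*\notin U$.
There are at least $w/(2n)$ candidates. Let $X$ count those with
$$t,t^*\in R,\qquad\theta_{t+a(v_t)}=1,\qquad\theta_{t^*+a(v_t)}=0.$$
The steps counted pass distinct vertices, and
$\EE X\ge\delta^2w/(2n^2)$.

We use the bounded differences inequality \cite{mcdiarmid}: if changing
the $i$th of several independent variables changes a function by at
most $d_i$, then a deviation of $x$ from the mean in a given direction
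has probability at most $\exp(-2x^2/\sum d_i^2)$. For a cell we may
take $d_i$ to be the number of candidates with $t$ or $t^*$ in it.
These numbers are at most $2\Lambda$ and sum to at most $2nw$. At most
$nw$ offsets matter, each with $d_i=1$. Thus
$\sum d_i^2\le5\Lambda nw$. Treating $|R|$ and $|R\cap T|$ in the same
way, we find that
\begin{equation}\label{eq:sizes}
X\ge\delta^2w/(4n^2),\qquad|R|\le2\delta N,\qquad|R\cap T|\le2\delta nw,
\end{equation}
except with probability $3\exp(-\delta^5m/(120n^6))$.

\smallskip\noindent\emph{Most of these chords are clean.}
Now fix the offsets and a set $R$ satisfying the last two bounds in
\eqref{eq:sizes}, divided into its maximal arcs. We claim that, outside
a set of measure $6N^{-m}$, at most $\delta^2w/(8n^2)$ steps $t\in T$
with $t,t^*\in R$ pass a vertex that is not clean.

Suppose there are more, and assume the conclusion of Proposition
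\ref{prop:clear}. Discard $t$ unless $t+i$ and $t^*+i$ are clear for
$0\le i\le3n$. This loses $\preceq m$ steps. For each remaining $t$,
the failure of cleanness gives $x\in\{t,t^*\}$, $1\le i\le3n$, and
$t'\in R\setminus\{x+i\}$ such that either $v_{t'}=v_{x+i}$, or $i>n$
and these two vertices are within Hamming distance $2$. Since $t$ is
untangled, the steps $t$, $t^*$, and $t'$ are pairwise more than $5H$
apart.

Each step occurs in $\preceq1$ of the quadruples $(t,t^*,x+i,t')$. So
we may discard those in which $t'$ is not clear, and then select $2k$
quadruples such that steps of different quadruples are more than $2H$
apart. Here $k=\lceil\delta^2w/n^c\rceil$ for an absolute constant $c$.

Fix a traversal of $R$. Either in it or in its reverse, $k$ of the
quadruples have the property that $x$ is not the last of $t,t^*,t'$.
For each of these take the later step of $\{t,t^*\}$ and the later step
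of $\{x+i,t'\}$. The two steps taken are not $x$ and $x+i$, so they are
more than $2H$ apart. Each is clear and passes one of at most $n^2$
vertices determined by the earlier step of its pair. There are at most
$6n|R\cap T||R|^2\le48n^2\delta^3wN^2$ possible quadruples. By Lemma
\ref{lem:hit}, the measure is at most
$$2\binom{\lfloor48n^2\delta^3wN^2\rfloor}kN^m
\Bigl(\frac{8Hn^2}N\Bigr)^{2k}\le2N^m(n^{c'}\delta)^k\le N^{-m},$$
where $c'$ is absolute. This proves the claim.

\smallskip
When both claims and \eqref{eq:sizes} hold, at least
$\delta^2w/(8n^2)$ vertices are useful. The exceptions have average
measure at most $12N^{-m}+3\exp(-\delta^5m/(120n^6))$, and some choice
of $R$ and the offsets does at least as well as the average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
Let $c_3=\max(c_2,2c_1+5)$, $C_0=c_3+5c_1+8$, and
$m=\lfloor\kappa w/n^{c_3}\rfloor$. Then Proposition \ref{prop:choose}
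applies. With $k=\delta^2w/(8n^2)$ we have $q\kappa k/2\ge mn^2/16$, so
Proposition \ref{prop:cancel} gives
$$|\Sigma(\theta,\zeta)|\le15\exp(-\delta^5m/n^7)+N^me^{-mn^2/16}
\le\exp(-\kappa w/n^{C_0}).\qedhere$$
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:shell}, and
\ref{thm:modified}}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:shell}]
Take $C=C_0+5$. For Theorem \ref{thm:main}, let $\cA$ be the set of all
De~Bruijn functions and $p=1/2$. For Theorem \ref{thm:shell}, let
$\cA=S(\ell;r)$ and $p=2r/N$. In both cases $\mu$ is constant on $\cA$
and $J=\kappa/(\rho n^C)$. We may assume $J\ge1$, so that
$\rho\le n^{-C}$ and $q\ge1/n$.

The sum of $\mu(g)(-1)^{\theta\cdot s}$ over $\cA$ is
$\Sigma(\theta,1)$ in the first case. In the second it is the average
of $\zeta^{-r}\Sigma(\theta,\zeta)$ over the $N$th roots of unity.
Dividing by $\mu(\cA)$ and using Lemma \ref{lem:mass} and Theorem
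\ref{thm:fourier}, we obtain, for a uniform element of $\cA$,
\begin{equation}\label{eq:bias}
\left|\EE(-1)^{\theta\cdot s}\right|\le\exp(-\kappa w/n^{C_0+1})
\qquad\text{whenever }\kappa w\ge n^{C_0+4}N\rho.
\end{equation}

Since $x^N-1=(x-1)^N$ over $\FF_2$, the linear complexity of $s$ is
$N-\nu$, where $\nu$ is the multiplicity of $1$ as a root of
$\sum_{t=0}^{N-1}s_tx^t$. So $\nu\ge j$ exactly when $s$ is orthogonal
to the space $V_j$ spanned by the sequences $t\mapsto\binom ti$ with
$0\le i<j$. This space has dimension $j$, and hence
$$\Pr(\nu\ge j)=2^{-j}\sum_{\theta\in V_j}\EE(-1)^{\theta\cdot s}.$$
The two constant sequences contribute $1$ each to the sum.

Let $1\le j\le2J$, and let $P$ be the power of $2$ with $j\le P<2j$. By
Lucas' theorem every $\theta\in V_j$ has period dividing $P$. A
nonconstant one therefore has $w=iN/P$ for some $i\ge1$, and there are
at most $2P^i$ with a given $i$. Moreover
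$$\frac{\kappa N}P\ge\frac{J}{2j}\,n^{C_0+5}N\rho,$$
so \eqref{eq:bias} applies to all of them. Their total contribution is
at most
$$2\sum_{i\ge1}\left(Pe^{-n^4J/(2j)}\right)^i=O(e^{-2J/j}).$$
Thus $\Pr(\nu\ge j)=2^{1-j}(1+O(e^{-2J/j}))$. For $j\le J$, subtracting
the formula for $j+1$ from the formula for $j$ gives both theorems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modified}]
A period of the modified sequence is $s_1,\dots,s_{N-1}$. Its linear
complexity is $N-1-\deg\gcd(\tilde s,x^{N-1}-1)$, where
$\tilde s=\sum_{t=1}^{N-1}s_tx^t$. The factor $x-1$ always divides
$\tilde s$. So the complexity is $N-2$ exactly when $\tilde s$ has no
irreducible factor of a degree $d>1$ with $d\mid n$.

Let $f$ be a product of at most $n$ distinct irreducible polynomials of
such degrees, and let $D\le n^2$ be its degree. For a linear functional
$\phi$ on $\FF_2[x]/(f)$, put $\theta_0=0$ and $\theta_t=\phi(x^t)$ for
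$1\le t<N$. Then $f\mid\tilde s$ exactly when $\theta\cdot s=0$ for all
$2^D$ choices of $\phi$. Both $x$ and $1+x$ are units modulo $f$. So if
$\phi\ne0$, the word $\theta_1\ldots\theta_{N-1}$ has no run of $D$
zeros or $D+1$ ones, and $w\ge N/n^3$. By \eqref{eq:bias} with $p=1/2$,
$$\Pr(f\mid\tilde s)=2^{-D}+O\left(\exp(-N/n^{C_0+4})\right).$$

Apply the Bonferroni inequalities, truncated at $n$ factors, both to
these divisibility events and to independent events of probabilities
$2^{-d}$. There are at most $N^n$ terms, so the two expansions agree to
within $O(2^{-n})$. Since $\sum I_d2^{-d}\le\sum_{1<d\le n}1/d\le\log n$,
the truncation error is at most $(\log n)^n/n!+O(2^{-n})=O(2^{-n})$.
For the independent events, the probability that none occurs is the
product in the theorem.
\end{proof}

\end{document}
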